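# Generalized Synchronization of the Lorenz System under Strong Nondissipative Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract**—The Lorenz system driven by an additive signal in its second equation is considered. It is proved that every bounded, persistent and sufficiently smooth signal of large amplitude makes all solutions converge exponentially to a single response. This holds for all $\sigma>0$, $0<b<2\sigma$ and $r$, and it establishes generalized synchronization in the standard Rössler–Lorenz model at every sufficiently large coupling. A scalar modified system determines the response and localizes its conditional Lyapunov exponents. The smoothness threshold is sharp. Synchronization holds if the derivative of the signal has modulus of continuity $o(\tau^{1/2})$, and it can fail at arbitrarily large coupling if the modulus is $O(\tau^{1/2})$.

## INTRODUCTION

Generalized synchronization means that, after a transient, the state of a driven system is a function of the state of the driving one, $\mathbf x_{dr}=\mathbf F[\mathbf x_d]$ [1]. It is usually detected by checking that two copies of the driven system merge [2] and that the conditional Lyapunov exponents are negative [3].

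Koronovskii, Moskalenko, and Hramov [4] proposed two mechanisms for this regime. Dissipative coupling adds damping, whose effect can be read off from a modified system. For nondissipative coupling, they note that this method fails and argue that a strong signal moves the state into domains of high dissipation. Their example is the Lorenz system driven by a Rössler oscillator, studied numerically by Pyragas [3]. They also conclude that noise-induced synchronization [5, 6] has the same cause.

The first mechanism has a rigorous form, since sufficiently strong positive definite diffusive coupling makes the response contracting [7]. Other theorems on the function $\mathbf F$ take contraction or negative conditional exponents as a hypothesis [8, 9]. Stability theorems for the forced Duffing equation, such as [10], restrict the force in terms of the damping. None of these results supplies contraction for the second mechanism, in which the coupling leaves the Jacobian and its constant trace unchanged. For the additively driven Lorenz system, the evidence known to us is numerical [3, 4, 11, 12].

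The goal of this work is to prove the second mechanism for that system and to find its range of validity. In Sect. 1, we introduce a modified system for nondissipative coupling and state the synchronization theorem. Section 2 shows that intrinsic oscillations are suppressed from every initial state, and Sect. 3 completes the proof. Section 4 treats random signals and shows that the smoothness condition is sharp.

We use the known representation of the Lorenz system as an oscillator with memory [13] and classical averaging, which was applied to this system at large $r$ in [14]. The main new ingredients are a global bound on the growth of the action and an amplitude equation valid at the critical smoothness.

## 1. MODIFIED SYSTEM FOR NONDISSIPATIVE COUPLING

Consider
$$\dot x=\sigma(y-x),\qquad \dot y=rx-y-xz+\varepsilon s(t),\qquad \dot z=-bz+xy,\tag{1}$$
with $\sigma>0$, $0<b<2\sigma$ and $r\in\mathbb R$. The signal is defined for all real $t$ and obeys two conditions.

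**(H1)** The functions $s$ and $\dot s$ are bounded, and $\sup_{|t-t'|\le\tau}|\dot s(t)-\dot s(t')|=o(\tau^{1/2})$ as $\tau\to0$.

**(H2)** There are $T,c_0>0$ such that $\int_t^{t+T}s^2\ge c_0$ for all $t$.

The signal may change sign and need not be recurrent. Solutions exist globally, because the cubic terms cancel in the derivative of $x^2+y^2+z^2$. Put
$$\gamma=\sigma+1,\quad \kappa=\sigma-b/2>0,\quad \rho=\sigma(r-1),\quad \eta=(\sigma\varepsilon)^{-1/3},$$
$$X=\eta x,\qquad P=\eta^2\sigma(y-x),\qquad U=\eta^2(\sigma z-x^2/2-\rho).$$
Then (1) becomes
$$\dot X=\frac P\eta,\qquad \dot P=-\gamma P-\frac{X^3/2+UX-s}{\eta},\qquad \dot U=-bU+\kappa X^2-b\rho\eta^2.\tag{2}$$
This is a fast oscillator whose stiffness $U$ depends on its past motion.

For $U>0$, let $X_0(U,s)$ be the real root of $X^3/2+UX=s$, and put
$$k=\tfrac32X_0^2+U,\qquad Q=X_0^2/k.$$
The *modified system* is the scalar equation
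$$\dot U=-bU+\kappa X_0(U,s(t))^2.\tag{3}$$

**Lemma 1.** *For bounded continuous $s$ satisfying* (H2), *Eq. (3) has exactly one positive solution $U_*$ bounded on $\mathbb R$, and $\inf U_*>0$. If $U>0$ satisfies (3) for $t\ge t_0$ with a residual of size at most $d$, then*
$$|U(t)-U_*(t)|\le e^{-b(t-t_0)}|U(t_0)-U_*(t_0)|+d/b.$$

*Proof.* Since $\partial_UX_0=-X_0/k$, the derivative of the right-hand side of (3) is $-b-2\kappa Q\le-b$. This gives the estimate and uniqueness. Since $|X_0|^3\le2|s|$, an interval $(0,U_{\max}]$ is forward invariant. On it $X_0^2\ge cs^2$, so after time $T$ every solution in it exceeds $\kappa e^{-bT}cc_0$. The solutions started from $U_{\max}$ at times $-n$ therefore converge to the required $U_*$. ∎

Write $X_*$ and $Q_*$ for the values of $X_0$ and $Q$ along $U_*$. Let $Q^-$ and $Q^+$ be the limits, as $\tau\to\infty$, of the infimum and supremum over $t$ of $\tau^{-1}\int_t^{t+\tau}Q_*$. Define
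$$\nu_1=\kappa Q-\gamma/2,\qquad \nu_2=-b-2\kappa Q,\tag{4}$$
and let $\Sigma_j$ be the range of $\nu_j$ over $Q\in[Q^-,Q^+]$.

With $q=X_*^2/U_*$, we have $Q_*=q/(1+3q/2)$ and $d\ln U_*/dt=\kappa q-b$. Long averages of $q$ thus tend uniformly to $b/\kappa$, and Jensen's inequality gives $Q^+\le b/(\sigma+b)$. Hence
$$\Lambda:=\max(\Sigma_1\cup\Sigma_2)\le-\lambda_0,\qquad \lambda_0=\min\Big\{b,\ \frac12+\frac{\sigma^2-\sigma b+b^2}{2(\sigma+b)}\Big\}>0.\tag{5}$$

**Theorem 1.** *Assume* (H1) *and* (H2). *For every $\delta\in(0,\lambda_0)$, there is $\varepsilon_0$ such that the following holds for all $\varepsilon\ge\varepsilon_0$.*

*(i) System (1) has exactly one solution $\mathbf x_\varepsilon=(x_\varepsilon,y_\varepsilon,z_\varepsilon)$ bounded on $\mathbb R$. Every solution satisfies*
$$|\mathbf x(t)-\mathbf x_\varepsilon(t)|\le Ce^{(\Lambda+\delta)(t-t_0)},\qquad t\ge t_0,$$
*where $C$ is independent of $t_0$ and uniform for $\mathbf x(t_0)$ in a bounded set.*

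*(ii) For all $t$,*
$$|\eta x_\varepsilon-X_*|+|\eta^2y_\varepsilon|+|\eta^2\sigma z_\varepsilon-U_*-X_*^2/2|\le\delta.$$

*(iii) All conditional Lyapunov exponents lie within $\delta$ of $\Sigma_1\cup\Sigma_2$. If these intervals are more than $2\delta$ apart, two exponents lie near $\Sigma_1$ and one lies near $\Sigma_2$.*

For a periodic or quasiperiodic signal, $Q_*$ is almost periodic by Lemma 1, so $Q^-=Q^+$. The three exponents then converge to $\nu_1,\nu_1,\nu_2$, evaluated at the mean of $Q_*$. For the classical values $\sigma=10$ and $b=8/3$, we have $\lambda_0=8/3$ whatever the signal.

## 2. SUPPRESSION OF INTRINSIC OSCILLATIONS

Below, $c$ and $C$ are positive constants independent of $\eta$ and of the solution, and $o(\cdot)$ refers to $\eta\to0$. An estimate holds *eventually* if it holds for $t\ge t_0+\tau$, where $\tau$ depends only on $\eta$ and on a bounded set containing the initial state.

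### 2.1. An absorbing set

The last equation in (2) gives $U\ge-1$ eventually. Put $Y=P+\sigma\eta X$ and $Z=U+X^2/2$, so that $X^2\le2|Z|+2$. For $K=(Y^2+Z^2)/2-sX$, direct differentiation gives
$$\dot K=-Y^2-bZ^2+\sigma\eta XY-b\rho\eta^2Z+(\sigma s-\dot s)X\le-cK+C.$$
Since $K\ge(Y^2+Z^2)/4-C$, eventually $|X|+|P|+|U|\le C$.

The second equation in (2) gives $s^2=sXZ+\eta s(\dot P+\gamma P)$. Integrating over a window of length $T$, with one integration by parts, we get $c_0\le C\int|X|+C\eta$. So $\int X^2\ge c$ on every late window. Variation of constants in the equation for $U$ now shows that, eventually,
$$|X|+|P|\le C,\qquad c\le U\le C.\tag{6}$$

Let $\tilde s$ be the convolution of $s$ with a smooth even probability density of width $\eta$, and let $h=s-\tilde s$. Then $\tilde s$ and $\dot{\tilde s}$ are bounded, $\tilde s$ satisfies (H2) uniformly, and by (H1)
$$h=o(\eta^{3/2}),\qquad \ddot{\tilde s}=o(\eta^{-1/2}).\tag{7}$$

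### 2.2. Large oscillations

Freeze $U>0$ and $\tilde s$, and consider the Hamiltonian
$$H=P^2/2+\Phi(X),\qquad \Phi=X^4/8+UX^2/2-\tilde sX.$$
The potential is strictly convex, so every orbit other than the equilibrium is periodic. Angle brackets, Var and Cov refer to time averages over such an orbit.

**Lemma 2.** *On every periodic orbit,*
$$\frac{\kappa\operatorname{Var}X^2}{2\langle P^2\rangle}\le\psi\Big(\frac{\langle X^2\rangle}{U}\Big),\qquad \psi(q)=\frac{28\kappa q}{2+21q}.$$
*Moreover, there is $m>0$ such that $\psi(q)\le\sigma+m(\kappa q-b)$ for all $q\ge0$.*

*Proof.* We have $\langle\Phi'\rangle=0$ and $\langle P^2\rangle=\langle X\Phi'\rangle$. Hence $\langle P^2\rangle=U\operatorname{Var}X+\frac12\operatorname{Cov}(X,X^3)$. Average the inequality
$$(X_1-X_2)(X_1^3-X_2^3)\ge\tfrac34(X_1^2-X_2^2)^2$$
over two independent phases of the orbit. This yields
$$\langle P^2\rangle\ge U\operatorname{Var}X+\tfrac38\operatorname{Var}X^2.\tag{8}$$

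Let $X$ sweep an interval of length $\ell$. Its density is proportional to $g^{-1/2}$, where $g=(H-\Phi)/\max(H-\Phi)$. The function $g$ is concave, vanishes at the endpoints and has maximum 1. It lies above the tent function with the same peak, so $\int g^{-1/2}dX\le2\ell$. The density is therefore at least $1/(2\ell)$, and $\operatorname{Var}X\ge\ell^2/24$.

It follows that $\langle(X-\langle X\rangle)^4\rangle\le\ell^2\operatorname{Var}X\le24(\operatorname{Var}X)^2$. The triangle and Cauchy–Schwarz inequalities give
$$\sqrt{\operatorname{Var}X^2}\le2|\langle X\rangle|\sqrt{\operatorname{Var}X}+\sqrt{24}\,\operatorname{Var}X\le\sqrt{28\langle X^2\rangle\operatorname{Var}X}.$$
Together with (8), this proves the first claim.

The inequality $\psi(b/\kappa)\le\sigma=\kappa+b/2$ is equivalent to $4\kappa^2-12\kappa b+21b^2\ge0$, which always holds. Since $\psi$ is increasing and concave, its tangent at $b/\kappa$ gives the second claim. ∎

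Let $I(X,P,U,\tilde s)$ be the area enclosed by the frozen orbit, and let $\Theta$ be its period. Then $I=\Theta\langle P^2\rangle$. As a function of $(H,U,\tilde s)$, the area has partial derivatives $\Theta$, $-\Theta\langle X^2\rangle/2$ and $\Theta\langle X\rangle$.

Fix $d>0$. On the part of (6) where $I\ge d$, solutions of (2) therefore satisfy
$$\frac{d}{dt}\ln(IU^{-m})=G+o(1),$$
where
$$G=\frac{-\gamma P^2+\frac12(X^2-\langle X^2\rangle)(\kappa X^2-bU)-(X-\langle X\rangle)\dot{\tilde s}}{\langle P^2\rangle}-m\Big(\frac{\kappa X^2}{U}-b\Big).$$
By Lemma 2, $\langle G\rangle\le-\gamma+\sigma=-1$.

Define $\chi=\Theta^{-1}\int_0^\Theta\tau\,(G-\langle G\rangle)\,d\tau$, integrating along the frozen orbit that starts at the given point. This is a smooth function of $(X,P,U,\tilde s,\dot{\tilde s})$ for $I>0$. Its derivative along the frozen flow is $G-\langle G\rangle$. Using (7), we obtain
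$$\frac d{dt}\big[\ln(IU^{-m})-\eta\chi\big]=\langle G\rangle+o(1)\le-\tfrac12\qquad\text{while } I\ge d.$$

Thus the solution reaches $I\le d$ in bounded time. On any later excursion, $I\le Cd$, where $C$ is independent of $d$ once $\eta$ is small enough. Since $d$ is arbitrary and $I$ vanishes only at the equilibrium, eventually
$$|P|+|X-X_0(U,\tilde s)|=o(1).\tag{9}$$

### 2.3. Small oscillations

In this subsection, $X_0$, $k$ and $Q$ are evaluated at $(U,\tilde s)$. Put
$$f=-bU+\kappa X_0^2-b\rho\eta^2,\qquad v=(\dot{\tilde s}-X_0f)/k,$$
$$e=X-X_0,\qquad u=P-\eta v,\qquad \varrho^2=e^2+u^2.$$
By (9), eventually $\varrho=o(1)$. Since $\dot U=f+2\kappa X_0e+\kappa e^2$ and $\dot X_0=(\dot{\tilde s}-X_0\dot U)/k$, we have
$$\dot e=\frac u\eta+2\kappa Qe+O(e^2),\qquad \dot u=-\gamma u-\frac{ke+\frac32X_0e^2+\frac12e^3}{\eta}+R.\tag{10}$$
Here $R=h/\eta-\eta(\gamma v+\dot v)$, which is $o(\eta^{1/2})$ by (7).

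Let $E=u^2/2+ke^2/2+X_0e^3/2+e^4/8$ and $a=2\kappa Q+\dot k/(2k)$. The coefficient $a$ is bounded, and $\eta\dot a=o(1)$ by (7) and (9). From (10),
$$\dot E=-\gamma u^2+ake^2+O(\varrho^3+\varrho|R|),$$
$$\frac d{dt}(\eta eu)=u^2-ke^2+o(1)\varrho^2+O(\varrho|R|).$$
Hence $E_1=E+\eta(a+\gamma)eu/2$ is comparable to $\varrho^2$ and satisfies
$$\dot E_1=(a-\gamma+o(1))E_1+O(\varrho|R|).$$

Put $J=E_1k^{-1/2}U^{-m}$ and $q=X_0^2/U$. Since $2\kappa Q=4\kappa q/(2+3q)\le\psi(q)$, Lemma 2 gives
$$\dot J=\big[2\kappa Q-\gamma-m(\kappa q-b)+o(1)\big]J+O(\varrho|R|)\le-\tfrac12J+C|R|\sqrt J.$$
So eventually $\varrho=o(\eta^{1/2})$.

Next put $\hat U=U+2\kappa\eta X_0u/k$. By (10), the term $2\kappa X_0e$ cancels in its derivative. Thus $\hat U$ satisfies (3) for the signal $\tilde s$ with residual
$$O(\varrho^2+\eta\varrho+\eta|R|+\eta^2)=o(\eta).$$
Let $\tilde U$ be the solution of Lemma 1 for $\tilde s$, and let $\tilde X=X_0(\tilde U,\tilde s)$. That lemma now shows that, eventually,
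$$X-\tilde X=o(\eta^{1/2}),\qquad P-\eta\dot{\tilde X}=o(\eta^{1/2}),\qquad U-\tilde U=o(\eta).\tag{11}$$
It also gives $\tilde U-U_*=o(1)$ and $\tilde X-X_*=o(1)$.

## 3. GENERALIZED SYNCHRONIZATION UNDER A SMOOTH DRIVE

Estimate (11) does not yet imply that two solutions merge. The frequency of the fast oscillator depends on its amplitude, and this shear can separate nearby trajectories. We now compute its effect.

Put $\mu=\eta^{1/2}$ and
$$\xi=(X-\tilde X)/\mu,\qquad p=(P-\eta\dot{\tilde X})/\mu,\qquad W=(U-\tilde U)/\eta.$$
From here on, $k$, $Q$, $\nu_1$ and $\nu_2$ are evaluated along $\tilde U$. Set
$$\omega=\sqrt k,\qquad \varphi=\frac1\eta\int_0^t\omega,\qquad \alpha=\frac{3Q-1}{2\omega},\qquad \beta=\frac{3(5Q-1)}{16k}.$$

**Lemma 3.** *Let $s=\tilde s+h$. Suppose that $\tilde s$ and $\dot{\tilde s}$ are uniformly bounded, $\tilde s$ satisfies* (H2) *uniformly, $\ddot{\tilde s}=o(1/\mu)$, and $h=O(\mu^3)$. On any bounded set of $(\xi,p,W)$, there is a change of variables, independent of $h$,*
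$$A=e^{i\varphi}(\omega^{1/2}\xi+i\omega^{-1/2}p)+O(\mu),\qquad V=W+O(\mu),$$
*that brings (2) to the form*
$$\begin{aligned}\dot A&=\big[\nu_1+i(\beta|A|^2+\alpha V)\big]A+i\omega^{-1/2}\mu^{-3}he^{i\varphi}+o(1),\\ \dot V&=\nu_2V-\kappa\alpha|A|^2+o(1).\end{aligned}\tag{12}$$
*All remainder estimates are uniform in $t$ and hold also for the first derivatives in the phase variables.*

*Proof.* By (3), $\tilde X$ and $k$ have bounded first derivatives and second derivatives $o(1/\mu)$. Put $g=\mu^{-3}h-\mu(\ddot{\tilde X}+\gamma\dot{\tilde X})$, so that $g=\mu^{-3}h+o(1)$. The exact equations are
$$\dot\xi=\frac p\eta,\qquad \dot p=-\gamma p-\frac{k\xi}\eta-\frac{\tilde X(\frac32\xi^2+W)}\mu-\frac{\xi^3}2-W\xi+g,$$
$$\dot W=-bW+\frac{2\kappa\tilde X\xi}\mu+\kappa\xi^2-b\rho\eta.$$
Let $j=\tilde X/k$ and $V=W+2\kappa\mu jp$. Then
$$\dot V=\nu_2V+\kappa(1-3Q)\xi^2+O(\mu),$$
$$\dot p=2\nu_1p-\frac{k\xi}\eta-\frac{\tilde X(\frac32\xi^2+V)}\mu-\frac{\xi^3}2-V\xi+g+O(\mu).$$

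The terms of order $1/\mu$ are removed by the substitution
$$\xi_1=\xi+\mu j\big(\xi^2/2+p^2/k+V\big),\qquad p_1=p-\mu j\xi p.$$
Differentiation gives
$$\dot\xi_1=p_1/\eta+F_1+O(\mu),\qquad \dot p_1=-k\xi_1/\eta+F_2+g+O(\mu),$$
where
$$F_1=-\frac Qk\,p_1(3\xi_1^2+2V),\qquad F_2=2\nu_1p_1+\frac{3Q-1}2\xi_1^3+(Q-1)V\xi_1.$$

Put $\Psi=\omega^{1/2}\xi_1+i\omega^{-1/2}p_1$ and $A=e^{i\varphi}\Psi$. Then
$$\dot A=e^{i\varphi}\Big[\frac{\dot\omega}{2\omega}\overline\Psi+\omega^{1/2}F_1+i\omega^{-1/2}(F_2+g)\Big]+O(\mu).$$
Apart from $g$ and the remainders, $\dot A$ and $\dot V$ are finite sums of terms $c_n(t,A,V)e^{in\varphi}$, with $c_n$ polynomial in $A,\overline A,V$. Each term with $n\ne0$ is removed by subtracting $\eta c_ne^{in\varphi}/(in\omega)$ from the corresponding variable. The resulting error is $O(\mu)$, because $\partial_tc_n=o(1/\mu)$.

It remains to compute the terms with $n=0$. Write $\Psi=|A|e^{i\vartheta}$. The products of $e^{-i\vartheta}$ with $\sin\vartheta$, $\sin\vartheta\cos^2\vartheta$, $\cos\vartheta$ and $\cos^3\vartheta$ have means $-i/2$, $-i/8$, $1/2$ and $3/8$. So $F_1$ contributes
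$$i\Big(\frac{3Q|A|^2}{8k}+\frac{QV}\omega\Big)A,$$
and $F_2$ contributes
$$\nu_1A+i\Big(\frac{3(3Q-1)|A|^2}{16k}+\frac{(Q-1)V}{2\omega}\Big)A.$$
The mean of $\xi_1^2$ is $|A|^2/(2\omega)$. These expressions give (12).

Every substitution was polynomial in the phase variables and either linear or close to the identity. The remainder estimates therefore hold in $C^1$ on bounded sets. ∎

**Proof of Theorem 1.** By (11), every solution eventually has $(A,V)=o(1)$. The term containing $h$ in (12) does not depend on the state. In the variables $(\operatorname{Re}A,\operatorname{Im}A,V)$, the variational equation is thus
$$\dot\zeta=\big[\operatorname{diag}(\nu_1,\nu_1,\nu_2)+o(1)\big]\zeta.\tag{13}$$
Here the $\nu_j$ may be evaluated along $U_*$, which does not depend on $\eta$.

The propagator of the diagonal part over a time $\tau$ has norm at most $C_\delta e^{(\Lambda+\delta/2)\tau}$. By Gronwall's inequality, that of (13) has norm at most $C_\delta e^{(\Lambda+\delta)\tau}$ for small $\eta$. For fixed $\eta$, the differentials of our changes of variables and of their inverses are bounded in $t$. The same rate therefore holds in the original variables.

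Take a ball of initial states. All solutions from it satisfy (11) after a common time, and the derivative of the flow is bounded until then. Integrating this derivative along the segment between two initial states gives
$$|\mathbf x_1(t)-\mathbf x_2(t)|\le Ce^{(\Lambda+\delta)(t-t_0)}|\mathbf x_1(t_0)-\mathbf x_2(t_0)|,\tag{14}$$
where $C$ depends on $\varepsilon$ and on the ball.

The solutions started from the origin at times $-n$ are uniformly bounded. By (14), they converge to a solution $\mathbf x_\varepsilon$ bounded on $\mathbb R$. Letting $t_0\to-\infty$ in (14) gives uniqueness and proves (i). This solution satisfies (11) at all times, which proves (ii).

For (iii), we use the roughness theorem [15, Lecture 4]. It states that an exponential dichotomy persists, with the same stable dimension, under sufficiently small uniform perturbations of the coefficient matrix. For $\lambda\notin\Sigma_1\cup\Sigma_2$, the system with matrix $\operatorname{diag}(\nu_1,\nu_1,\nu_2)-\lambda$ has such a dichotomy. Applying the theorem to (13) at the boundary points of the $\delta$-neighborhood of $\Sigma_1\cup\Sigma_2$, of which there are at most four, gives (iii). ∎

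**Corollary.** *Let $\mathcal M$ be a compact invariant set of a smooth driving flow. Let $s(t)=S(\mathbf x_d(t))$, where $S$ is smooth and does not vanish identically on any orbit in $\mathcal M$. For every $\delta\in(0,\lambda_0)$ and all sufficiently large $\varepsilon$, there is a continuous function $\mathbf F_\varepsilon:\mathcal M\to\mathbb R^3$ with invariant graph such that*
$$|\mathbf x(t)-\mathbf F_\varepsilon[\mathbf x_d(t)]|\le Ce^{-(\lambda_0-\delta)t},\qquad t\ge0,$$
*for all $\mathbf x_d(0)\in\mathcal M$ and $\mathbf x(0)\in\mathbb R^3$, with $C$ uniform for bounded $\mathbf x(0)$.*

*Proof.* By compactness, (H1) and (H2) hold uniformly on $\mathcal M$. The argument for (5) gives $\int_t^{t+\tau}\nu_j\le C-\lambda_0\tau$ with a uniform constant. So the preceding proof is uniform on $\mathcal M$, with $-\lambda_0$ in place of $\Lambda$. Set $\mathbf F_\varepsilon[\mathbf x_d(0)]=\mathbf x_\varepsilon(0)$. By (14), this is a uniform limit of continuous functions, namely the time-zero states of the solutions started from the origin at times $-n$. ∎

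In the model of [3, 4], the signal is $s=y_d$, where
$$\dot x_d=-6(y_d+z_d),\qquad \dot y_d=6(x_d+0.2y_d),\qquad \dot z_d=6\big(0.2+z_d(x_d-5.7)\big).$$
If $y_d\equiv0$, the first two equations force $x_d\equiv z_d\equiv0$, which contradicts the third. The Corollary therefore applies to every compact invariant set of this Rössler system, including the chaotic one constructed in [16].

## 4. NOISE-INDUCED SYNCHRONIZATION AND THE SMOOTHNESS THRESHOLD

Theorem 1 makes no assumption about the origin of the signal. It therefore gives noise-induced synchronization for every random process whose paths satisfy (H1) and (H2) with common bounds. An example is $s=\cos\theta(t)$ with a random phase obeying $1\le\dot\theta\le2$ and $|\ddot\theta|\le C$. In this class, the two kinds of synchronization have one cause, as proposed in [4].

Large amplitude alone is not sufficient, however. The polynomial
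$$\Pi(Q)=9Q^3-18Q^2+21Q-4$$
is strictly increasing, and its only real root lies between $0.23$ and $0.232$.

**Theorem 2.** *Suppose that $\Pi\big(b/(\sigma+b)\big)\ne0$. There are a periodic signal $s$, arbitrarily close to $1$ in $C^1$, and couplings $\varepsilon_n\to\infty$ with the following properties. The derivative $\dot s$ is Hölder continuous with exponent $1/2$. For every $\varepsilon=\varepsilon_n$, system (1) has two bounded, exponentially stable solutions that remain a positive distance apart.*

The hypothesis excludes a single ratio, $\sigma/b\approx3.33$. It holds for the classical parameters, where $b/(\sigma+b)=4/19$. Thus $o(\tau^{1/2})$ in (H1) cannot be replaced by $O(\tau^{1/2})$. The proof uses the classical bistability of a nonlinear resonance [17, §29] on a sequence of time scales.

*Proof.* In Lemma 3, take
$$h=-2f_0\,\eta^{3/2}\omega^{1/2}\sin(\varphi+\Delta t),\tag{15}$$
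with real constants $f_0$ and $\Delta$. The forcing term in (12) becomes $f_0e^{-i\Delta t}-f_0e^{i(2\varphi+\Delta t)}$. Its second part is removed by shifting $A$ by $O(\eta)$. For $B=e^{i\Delta t}A$, we obtain, up to $o(1)$ in $C^1$,
$$\dot B=\big[\nu_1+i(\Delta+\beta|B|^2+\alpha V)\big]B+f_0,\qquad \dot V=\nu_2V-\kappa\alpha|B|^2.\tag{16}$$

*Two stable equilibria.* First let $\tilde s\equiv1$. The coefficients are then constant, with $Q=b/(\sigma+b)$ and $\nu_1,\nu_2<0$. Since $\kappa=b(2-3Q)/(2Q)$ and $\nu_2=-3b(1-Q)$,
$$\beta_*:=\beta+\frac{\kappa\alpha^2}{\nu_2}=\frac{\Pi(Q)}{48kQ(1-Q)}\ne0.$$
Choose $f_0=-\nu_1M$ and $\Delta=-\beta_*M^2$, with $M$ large.

One equilibrium of (16) is $B=M$, $V=\kappa\alpha M^2/\nu_2$. In the variables $(\operatorname{Re}B,V,\operatorname{Im}B)$, its Jacobian is triangular with diagonal $(\nu_1,\nu_2,\nu_1)$. It is therefore exponentially stable.

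In general, equilibria correspond to roots $N=|B|^2$ of
$$N\big[\nu_1^2+\beta_*^2(M^2-N)^2\big]=\nu_1^2M^2.$$
For large $M$, a sign change gives a root in $(0,1)$, and this root is $O(M^{-2})$. The Jacobian there differs by $O(1/M)$ from the operator $(B,V)\mapsto((\nu_1+i\Delta)B,\nu_2V)$. The symmetric part of that operator is $\operatorname{diag}(\nu_1,\nu_1,\nu_2)$, so this equilibrium is also exponentially stable.

Fix such an $M$. Quadratic Lyapunov functions give disjoint closed ellipsoids around the two equilibria and a number $d>0$ with the following property. Under any time-dependent perturbation of (16) of $C^1$ size less than $d$, each ellipsoid is forward invariant and the flow contracts it exponentially. Each then contains an exponentially stable solution defined for all time.

By Lemma 1, there is $d'>0$ such that $\sup|\tilde s-1|\le d'$ changes (16) by less than $d/3$ on these ellipsoids.

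*Construction of the signal.* Put $s_0=1$. Suppose that $s_{n-1}$ is smooth, has period 1 and lies within $d'$ of 1. Use it as $\tilde s$. The corresponding $\omega$ is smooth and has period 1, by uniqueness in Lemma 1. Choose $\eta_n$ so that
$$\eta_n^{-1}\int_0^1\omega\,dt+\Delta\in2\pi\mathbb Z.$$
Arbitrarily small values satisfy this condition. Define $h_n$ by (15) with $\eta=\eta_n$, and put $s_n=s_{n-1}+h_n$. This signal again has period 1.

We take $\eta_n$ so small that three conditions hold.

1. The remainder in (16) is less than $d/3$ whenever the total perturbation of $s_{n-1}$ differs from $h_n$ by at most $\eta_n^{3/2}$.
2. We have $|h_n^{(l)}|\le C\eta_n^{3/2-l}$ for $l=0,1,2$, with $C$ independent of $n$. This is possible because $\omega$ is bounded independently of $n$.
3. For $n\ge2$, we have $\eta_n\le\theta_0\eta_{n-1}$, where $\theta_0\le1/4$ is a small fixed constant.

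If $\eta_1$ is small, all $s_n$ remain within $d'$ of 1, so the induction continues. The limit $s=1+\sum h_n$ is as close to 1 in $C^1$ as desired. Moreover,
$$|\dot s(t+\tau)-\dot s(t)|\le2C\sum_n\min\big(\eta_n^{1/2},\,|\tau|\eta_n^{-1/2}\big)\le C'|\tau|^{1/2}.$$

Finally, let $\varepsilon_n=1/(\sigma\eta_n^3)$, and apply Lemma 3 with $\tilde s=s_{n-1}$. The later terms $\sum_{l>n}h_l$ are at most $2C\theta_0^{3/2}\eta_n^{3/2}$ in size. For small $\theta_0$, they meet the bound in condition 1 and contribute less than $d/3$ to (16). The total perturbation is thus less than $d$, and both stable solutions persist. They stay apart in the original variables, because for fixed $n$ the change of variables has bounded differential. ∎

In this example, the driven and auxiliary systems never merge for an open set of pairs of initial states. In the variables (2), both stable regimes lie close to the stable equilibrium for $s\equiv1$. Driving the state into that domain of the phase space is therefore not enough to synchronize it.

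## CONCLUSIONS

We have proved that strong nondissipative coupling synchronizes the Lorenz system globally, for all $r$ and $0<b<2\sigma$, under every signal satisfying (H1) and (H2). The signal adds no dissipation. It creates a single potential well in which the state rotates with a frequency of order $\varepsilon^{1/3}$. This rotation distributes the fixed volume contraction, $2\nu_1+\nu_2=-(\sigma+1+b)$, over all three directions. The conditional exponents consequently remain bounded as the coupling grows and are governed by the scalar modified system (3).

The same rotation makes the response sensitive to high frequencies in the signal. The boundary lies at Hölder smoothness $3/2$, where resonance can destroy synchronization at arbitrarily large amplitudes.

The results are asymptotic in the coupling and do not determine the numerical onset $\varepsilon\approx6.66$ reported in [3]. White noise and the range $b\ge2\sigma$ are not covered.

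## REFERENCES

1. N. F. Rulkov, M. M. Sushchik, L. S. Tsimring, and H. D. I. Abarbanel, Phys. Rev. E **51**, 980 (1995).
2. H. D. I. Abarbanel, N. F. Rulkov, and M. M. Sushchik, Phys. Rev. E **53**, 4528 (1996).
3. K. Pyragas, Phys. Rev. E **54**, R4508 (1996).
4. A. A. Koronovskii, O. I. Moskalenko, and A. E. Hramov, "Mechanisms behind the Generalized Synchronization Conditions," arXiv:nlin/0602054 (2006).
5. R. Toral, C. R. Mirasso, E. Hernández-García, and O. Piro, Chaos **11**, 665 (2001).
6. C. Zhou and J. Kurths, Phys. Rev. Lett. **88**, 230602 (2002).
7. D. Eroglu, J. S. W. Lamb, and T. Pereira, "Synchronization of Chaos," arXiv:1703.08296 (2017), Sect. 2.4.1.
8. J. Stark, Physica D **109**, 163 (1997).
9. L. Grigoryeva, A. Hart, and J.-P. Ortega, Phys. Rev. E **103**, 062204 (2021).
10. C. Fitouri and A. Haraux, Discrete Contin. Dyn. Syst. **33**, 211 (2013).
11. A. Uchida, K. Yoshimura, P. Davis, S. Yoshimori, and R. Roy, Phys. Rev. E **78**, 036203 (2008).
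12. G.-L. Feng and W.-P. He, Chinese Phys. **16**, 2825 (2007).
13. R. Festa, A. Mazzino, and D. Vincenzi, Phys. Rev. E **65**, 046205 (2002).
14. K. A. Robbins, SIAM J. Appl. Math. **36**, 457 (1979).
15. W. A. Coppel, *Dichotomies in Stability Theory* (Springer, Berlin, 1978).
16. P. Zgliczyński, Nonlinearity **10**, 243 (1997).
17. L. D. Landau and E. M. Lifshitz, *Mechanics*, 3rd ed. (Pergamon, Oxford, 1976).
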